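\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\contr}{\mathbin{\lrcorner}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\divi}{div}

\title[Semiampleness on hyperk\"ahler fourfolds]{A short proof of a semiampleness result for hyperk\"ahler fourfolds}
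\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
H\"oring, Lazi\'c and Lehn showed that a nef parabolic generator of the Picard group of a hyperk\"ahler fourfold is semiample as soon as one of its powers has a section. We give a short proof. By stable reduction and a period computation, the Lagrangian surfaces that sweep out a prime divisor move off this divisor, whatever their singularities. The argument needs no extension theorem, no minimal model program in dimension four, and no deformation of the fourfold.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

%----------------------------------------------------
\section{Introduction}
%----------------------------------------------------

A line bundle on a compact hyperk\"ahler manifold is \emph{parabolic} if its first Chern class is isotropic for the Beauville--Bogomolov--Fujiki form. The basic examples are pulled back from the base of a Lagrangian fibration, and the hyperk\"ahler SYZ conjecture asserts that, up to multiples, all nef examples arise in this way. The purpose of this note is to give a short proof of the following theorem of H\"oring, Lazi\'c and Lehn \cite[Theorem~1.1]{HLL26}.

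\begin{theorem}\label{thm:main}
Let $X$ be a compact hyperk\"ahler manifold of dimension four whose Picard group is infinite cyclic, generated by a nef parabolic line bundle $L$. If $\kappa(X,L)\geq 0$, then $L$ is semiample, and the sections of a suitable power of $L$ define a Lagrangian fibration on $X$.
\end{theorem}

Our starting point is theirs. A prime divisor $D\subset X$ is swept out by a one-parameter family of Lagrangian surfaces, and the problem is to move these surfaces off $D$. Along a general surface of the family, $D$ is smooth or has transversal singularities of Kodaira type I, II, III or IV. In \cite{HLL26} this leads to three different arguments. The smooth case rests on Voisin's unobstructedness theorem. Type I is handled by a structure theory and a deformation theory for normal crossing Lagrangians. For types II, III and IV one deforms $(X,D)$ to a projective pair, runs a fourfold MMP, applies the extension theorem of \cite{DHP13}, and returns to $X$ by the deformation invariance of semiampleness.

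We replace all three by one local statement. It concerns a complex fourfold $N$ with a closed holomorphic two-form $\sigma$, and a divisor $H\subset N$ which is fibred over a disc by abelian surfaces or by cycles of elliptic ruled surfaces. The form $\sigma$ vanishes on these surfaces and is symplectic off $H$, but \emph{it may degenerate along $H$}. We call this a \emph{semistable neighbourhood}; see Definition~\ref{def:ssn} for the precise conditions.

\begin{theorem}\label{thm:local}
Let $(N,\sigma,H,t)$ be a semistable neighbourhood, and let $F$ be a fibre of $t\colon H\to\Delta$. Then some open neighbourhood of $F$ in $N$ has a proper flat map $f$ onto a two-dimensional ball, such that the fibres of $t$ near $F$ are fibres of $f$, and $\sigma$ vanishes on all fibres of $f$.
\end{theorem}

Since $\sigma$ may degenerate, we are free to take covers branched along $D$. One such cover turns types II, III and IV into the smooth case, as it does for elliptic surfaces. To prove Theorem~\ref{thm:local}, we extend $t$ and an equation $s$ of $H$ order by order. The obstruction for $t$ is read off from the leading term of the periods of $\sigma$ on an approximate nearby fibre, and these periods are zero. The obstruction for $s$ then vanishes by adjunction. Sections~\ref{sec:divisor} and~\ref{sec:reduction} produce a semistable neighbourhood from $D$, Section~\ref{sec:unobstructed} proves Theorem~\ref{thm:local}, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}. The deepest result we quote is the existence of good minimal models for K\"ahler threefolds. It enters once, for the same purpose as in \cite{HLL26}.

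\medskip

{\bf Related work.}
Theorem~\ref{thm:main} also follows from more general recent results, whose proofs need much heavier input. Engel--Mauri \cite{EM26} and OpenAI \cite{OAI26a} prove the SYZ conjecture in all dimensions. The proof in \cite{EM26} combines the metric SYZ theorem of Li and Blum--Liu \cite{Li26,BL26} with the global Torelli theorem and the deformation invariance of semiampleness. OpenAI \cite{OAI26b} proves abundance after nonvanishing for K\"ahler fourfolds, by means of a fourfold MMP, the gluing of sections on a dlt boundary, and a lifting theorem based on Hodge-theoretic vanishing. We use none of these results, and no statement of \cite{HLL26}. The smoothing theorem in arbitrary dimension \cite[Theorem~1.2]{HLL26} is not needed here, and we do not reprove it.

Several ideas below are not ours. The description of $D$ in Section~\ref{sec:divisor} and the two involutions in Subsection~\ref{sub:nodal} come from \cite[Sections~4, 5 and~7]{HLL26}, which in turn builds on \cite{HO09}; we only shorten the proofs. Lifting an equation of a divisor through its infinitesimal neighbourhoods, after a local cyclic cover, is the method of Miyaoka and Kawamata \cite{Miy88,Kaw92}, and it is also the basis of \cite{OAI26b}. That the cohomology class of $\sigma$ controls the deformations of a Lagrangian is due to Voisin \cite{Voi92}. The last step follows \cite{COP10,GLR13}. What we add is the reduction of all cases to Theorem~\ref{thm:local}, and its direct proof.

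%----------------------------------------------------
\section{Preliminaries}\label{sec:prelim}
%----------------------------------------------------

\subsection*{Notation and conventions}
Throughout, $X$ and $L$ are as in Theorem~\ref{thm:main}. We write $\sigma$ for the symplectic form, $q$ for the Beauville--Bogomolov--Fujiki form, $\omega$ for a K\"ahler class on $X$, and $\ell:=c_1(L)\neq0$. Pull-backs of forms and classes are often denoted by the same letters. Since $q(\ell)=q(\ell,\sigma)=0$ and $q(\ell,\omega)\neq0$, the Fujiki relation gives
\begin{equation}\label{eq:fujiki}
\ell^3=0,\qquad \ell^2\cdot\sigma\cdot\bar\sigma=0,\qquad \ell^2\cdot\omega^2>0 .
\end{equation}

We use the theory of compact complex surfaces \cite{BHPV04} freely. In particular, a smooth K\"ahler surface is projective if $p_g=0$ or if it carries a line bundle of positive square, and its N\'eron--Severi group is negative definite if its algebraic dimension is zero.

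\subsection{Results from the literature}

\begin{theorem}\label{thm:threefolds}
Let $Y$ be a smooth compact K\"ahler threefold that is not uniruled, and let $\Lambda\geq0$ be a $\Q$-divisor such that $(Y,\Lambda)$ is klt. Then $(Y,\Lambda)$ has a minimal model $(Y',\Lambda')$, and $K_{Y'}+\Lambda'$ is semiample.
\end{theorem}

Here $K_Y$ is pseudoeffective by \cite{Bru06}. See \cite{HP16,DH20,DHY} for the minimal model and \cite{CHP16,DO24,DO25} for abundance.

\begin{theorem}[\cite{Cam81}]\label{thm:campana}
Let $Z$ be a compact K\"ahler manifold.
\begin{enumerate}[\normalfont (a)]
\item Consider a compact irreducible family of cycles which covers $Z$ and whose general member is irreducible. There is an almost holomorphic fibration $Z\dashrightarrow Q$ whose very general fibre is an equivalence class for the relation of being joined by a chain of members of the family.
\item If any two points of $Z$ are joined by a chain of compact curves, then $Z$ is projective.
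\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem~5.5]{Nak87}, \cite[Section~4]{Fuj11}}]\label{thm:kawamata}
On a compact K\"ahler manifold with trivial canonical bundle, a nef line bundle whose Kodaira dimension equals its numerical dimension is semiample.
\end{theorem}

\begin{theorem}[\cite{FN71}]\label{thm:blowdown}
Let $P$ be a smooth divisor in a complex manifold $U$. Assume that $P$ is a $\PP^1$-bundle over a manifold $S$, and that $\sO_U(P)$ has degree $-1$ on the fibres. Then $U$ is the blow-up of a complex manifold along a copy of $S$, with exceptional divisor $P\to S$.
\end{theorem}

\subsection{A consequence of Picard rank one}

\begin{lemma}\label{lem:hodge}
Let $g\colon Z\to X$ be a holomorphic map from a compact K\"ahler manifold.
\begin{enumerate}[\normalfont (a)]
\item If $V\subset H^2(Z,\Q)$ is a subspace with $g^*[\sigma]\in V\otimes\C$, then $g^*\ell\in V$.
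\item If $g^*\sigma=0$, then $g^*\ell=0$. In particular, $L$ has degree zero on every curve.
\item If $Z$ is a surface, $g$ is generically finite onto its image and $g^*\sigma=0$, then $Z$ is projective.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W\subset H^2(X,\Q)$ be the preimage of $V$. A class in $W^\perp$ is rational and $q$-orthogonal to $\sigma$, so it has type $(1,1)$ and lies in $\Q\ell$. Thus $W\supset\ell^\perp\ni\ell$. This proves (a), and (b) is the case $V=0$. In (c), the map $g^*$ kills the hyperplane $\ell^\perp$. So the $(1,1)$-class $g^*\omega$, which has positive square, is a real multiple of a rational class.
\end{proof}

%----------------------------------------------------
\section{The divisor \texorpdfstring{$D$}{D} and its conductor}\label{sec:divisor}
%----------------------------------------------------

Since $\kappa(X,L)\geq0$, there is a prime divisor $D\subset X$, and its class is a positive multiple of $\ell$. Let $\nu\colon D^\nu\to D$ be the normalisation and let $\Xi\subset D^\nu$ be the conductor. This is an effective Weil divisor, supported on the preimage of the non-normal locus, and by adjunction and \cite[\S2]{Rei94}
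\begin{equation}\label{eq:conductor}
K_{D^\nu}+\Xi\sim\nu^*K_D\sim\nu^*\sO_X(D).
\end{equation}
Let $\mu\colon Y\to D^\nu$ be a projective resolution, which we blow up further when needed. Denote by $\sigma_Y$, $\ell_Y$ and $D_Y$ the pull-backs of $\sigma$, $\ell$ and $\sO_X(D)$. We have $\sigma_Y\neq0$ for dimension reasons, and $\ell_Y\neq0$ by \eqref{eq:fujiki}.

\begin{proposition}\label{prop:fibration}
There is a fibration $\varphi\colon D^\nu\to\Gamma$ onto a smooth curve with the following properties.
\begin{enumerate}[\normalfont (a)]
\item The class $\ell_Y$ is a positive multiple of the class of a fibre of $\varphi\circ\mu$.
\item Every analytic subset of $D^\nu$ of dimension at most one lies in finitely many fibres.
\item The form $\sigma$ vanishes on every fibre. A general fibre $F$ is a smooth projective surface in the smooth locus of $D^\nu$.
\end{enumerate}
\end{proposition}

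\begin{proof}
\emph{Step 1. We find a fibration of $Y$ over a curve whose general fibre $F$ satisfies $\ell|_F=0$.}

Suppose first that $Y$ is uniruled, and let $\pi\colon Y\to S$ be its MRC fibration, with $S$ smooth. The form $\sigma_Y$ is pulled back from $S$, so $S$ is a surface. By Lemma~\ref{lem:hodge}(a) we have $\ell_Y=\pi^*\ell_S$ for a non-zero rational $(1,1)$-class $\ell_S$, and $\ell_S^2\geq0$ because $\ell_Y$ is nef. Hence $S$ carries a non-constant meromorphic function. It induces a fibration on $Y$ with $\sigma|_F=0$, and Lemma~\ref{lem:hodge}(b) applies.

Suppose now that $Y$ is not uniruled. By \eqref{eq:conductor}, for all integers $a,b\geq0$ there is an injection
\begin{equation}\label{eq:sections}
H^0(Y,aK_Y+bD_Y)\hookrightarrow H^0\big(Y,(a+b)D_Y\big).
\end{equation}
Theorem~\ref{thm:threefolds} gives $\kappa(Y,K_Y)\geq0$, so a positive multiple of $D_Y$ is represented by an effective divisor $Z$, which is nef and non-zero. Apply Theorem~\ref{thm:threefolds} with $\Lambda=\eps Z$ for a small rational $\eps>0$. If $\kappa(Y,K_Y+\eps Z)=0$, then $K_{Y'}+\Lambda'\sim_\Q0$. As $K_Y$ is $\Q$-effective, the pull-back of $Z$ to a common resolution is then exceptional over $Y'$, contrary to the negativity lemma. So $\kappa(Y,D_Y)\geq1$ by \eqref{eq:sections}. A pencil in some $|bD_Y|$ induces a fibration, and
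\[
0\leq \ell_Y\cdot F\cdot\omega\leq b\,\ell_Y\cdot D_Y\cdot\omega=0
\]
by \eqref{eq:fujiki}. The Hodge index theorem on $F$ shows that the nef class $\ell|_F$ is zero.

\medskip

\emph{Step 2. Conclusion.}
A K\"ahler class on $Y$ defines a Lorentzian intersection form on $H^{1,1}(Y,\R)$. The class $[F]$ is isotropic, and $\ell_Y$ is orthogonal to it and has non-negative square. So the two classes are proportional. By Lemma~\ref{lem:hodge}(b), the fibration therefore contracts every curve on $Y$. Since $\mu$ is projective with connected fibres, the fibration descends to $D^\nu$, and (a) and (b) follow. By (b), a general fibre avoids the locus over which $\mu$ is not an isomorphism. Finally, by (a) and \eqref{eq:fujiki}, the semipositive form $\sigma\wedge\bar\sigma$ has integral zero on every fibre. Together with Lemma~\ref{lem:hodge}(c) this proves (c).
\end{proof}

If $t$ is a local coordinate on $\Gamma$, then near a general fibre $F$ we can write $\sigma=dt\wedge\theta$, where $\theta$ is a relative holomorphic one-form with $\theta|_F\neq0$. Let $\Xi^h$ be the union of the components of $\Xi$ that dominate $\Gamma$, and set $\Theta:=\nu(\Xi^h)$ and $\Xi_F:=\Xi|_F$.

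\begin{proposition}\label{prop:conductor}
We have $K_F\equiv-\Xi_F$. Assume that $\Xi_F\neq0$. Then $F$ is a $\PP^1$-bundle over an elliptic curve, every component $C$ of $\Xi_F$ is an elliptic curve with $C^2=0$ and $\theta|_C\neq0$, and one of the following holds.
\begin{enumerate}[\normalfont (a)]
\item The divisor $\Xi_F$ is a reduced \'etale bisection, and near every point of $\nu(\Xi_F)$ the divisor $D$ is given by $xy=0$ in suitable coordinates on $X$.
\item The divisor $\Xi_F$ is twice a section, and near every point of $\nu(\Xi_F)$ the divisor $D$ is given by $h(x,y)=0$, where $h$ is $y^2-x^3$, $y^2-x^4$ or $y^3-x^3$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first claim follows from \eqref{eq:conductor}. By Proposition~\ref{prop:fibration}(b) and generic smoothness, the support of $\Xi_F$ is smooth. A smooth model of a component of $\Xi^h$ contains no curve dominating $\Gamma$, so it is not projective. Hence every line bundle $A$ on it has degree zero on the curves $C$, as otherwise $(\pm A+nC)^2>0$ for large $n$. Applying this to the canonical bundle of the model and to the pull-back of $K_Y$, we see that $C$ is elliptic and $K_F\cdot C=0$. Thus $C^2=0$ on $F$, and $K_F^2=0$. The surface $F$ has negative Kodaira dimension and carries the one-form $\theta$, so $K_F^2=0$ forces it to be a $\PP^1$-bundle over an elliptic curve. Each $C$ is \'etale over the base, and $\Xi_F$ has degree two on the rulings. This gives the two possibilities for $\Xi_F$.

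The form $\sigma$ is non-zero on each component of $\Theta$, but vanishes on the fibres of $\varphi$. So $\nu^{-1}(\Theta)$ agrees with $\Xi^h$ up to a set of dimension at most one. Cut $D$ by a general two-dimensional slice transversal to $\Theta$. The conductor of the resulting plane curve germ is the restriction of $\Xi$, and its multiplicity on a branch $b$ is $2\delta(b)+\sum_{b'\neq b}b\cdot b'$. In case (a) this number is $1$ for all $b$, so the germ is a node. In case (b) it is $2$ for all $b$, so the germ is a cusp, a tacnode or an ordinary triple point.

These singularities are simple, so a family of them of constant type is locally trivial (see \cite{GLS07}). Thus $D$ is locally a product of the curve germ with $\C^2$ along a dense open subset of $\Theta$. Consider the points of $\Theta$ at which the local vector fields tangent to $D$ span a space of dimension less than two. They form an analytic set, and we have just seen that it has dimension at most one. Outside this set, the flows of these vector fields give the product structure. By Proposition~\ref{prop:fibration}(b), the set does not meet $\nu(F)$.
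\end{proof}

%----------------------------------------------------
\section{Reduction to semistable neighbourhoods}\label{sec:reduction}
%----------------------------------------------------

By a \emph{cycle} of elliptic ruled surfaces we mean a surface of the following kind. For $i\in\Z/n\Z$, where $n\geq1$, let $F_i$ be a $\PP^1$-bundle over an elliptic curve, with disjoint sections $E_i^+$ and $E_i^-$ of self-intersection zero. Glue each $E_i^+$ to $E_{i+1}^-$ transversally by an isomorphism.

\begin{definition}\label{def:ssn}
A \emph{semistable neighbourhood} $(N,\sigma,H,t)$ consists of a complex manifold $N$ of dimension four, a closed holomorphic two-form $\sigma$ on $N$, a reduced divisor $H\subset N$, and a proper holomorphic map $t\colon H\to\Delta$ onto a disc, subject to three conditions.
\begin{enumerate}
\item The line bundle $\sO_H(H)$ is trivial, and $\divi(\sigma^2)=mH$ for some $m\geq0$.
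\item On the normalisation of $H$ we have $\sigma=dt\wedge\theta$, where the relative one-form $\theta$ is non-zero on every component of every fibre.
\item Either $t$ is smooth and its fibres are abelian surfaces (the \emph{abelian case}), or its fibres are cycles and $t$ extends locally to a coordinate system $(x,y,z,t)$ on $N$ in which $H$ is given by $x=0$ or by $xy=0$ (the \emph{nodal case}).
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:reduction}
There exist a semistable neighbourhood $(N,\sigma,H,t)$ and a local biholomorphism $N\setminus H\to X$ that is compatible with the two-forms.
\end{proposition}

The proof occupies the rest of this section. Each of its three cases ends with the following step.

\begin{construction}\label{con:cover}
Let $H\subset N$ be a divisor, and let $H\to\Delta$ be a flat, proper and topologically trivial family with reduced connected fibres. Shrink $N$ so that it deformation retracts onto $H$. If $\sO_H(nH)$ is trivial on all fibres, then it is trivial. A trivialisation defines a cyclic \'etale cover of $H$, which extends to $N$. After passing to a connected component of this cover, $\sO_H(H)$ is trivial.
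\end{construction}

\subsection{The case when the conductor is vertical}\label{sub:smooth}

If $\Xi_F=0$, then $\nu$ is an isomorphism near $F$. Let $H\subset D$ be the preimage of a small disc around $\varphi(F)$, and let $N\subset X$ be an open set with $N\cap D=H$. Since $K_F\equiv0$, the bundle $\sO_F(12H)=\sO_F(12K_F)$ is trivial, and likewise on the other fibres. After Construction~\ref{con:cover}, the fibres are projective surfaces with trivial canonical bundle and a non-zero one-form. Hence they are abelian.

\subsection{The case when the conductor is not reduced}

Assume that we are in case (b) of Proposition~\ref{prop:conductor}. We carry out Kodaira's stable reduction \cite[V.10]{BHPV04} in the directions transversal to $\Theta$.

\medskip

\emph{Step 1. A root of $\sO_X(D)$.}
The surface $\Theta$ is not Moishezon and is covered by the curves $\nu(C)$. So these curves are fibres of its algebraic reduction, which is an elliptic fibration. Let $t\colon\Theta_\Delta\to\Delta$ be its restriction to a small neighbourhood of a general fibre $E$. Let $P\subset D^\nu$ be the union of the fibres of $\varphi$ that meet $\nu^{-1}(\Theta_\Delta)$. Then $P$ is a $\PP^1$-bundle over a smooth surface, and the open set $D_\Delta:=\nu(P)\subset D$ is obtained by attaching $P$ to $\Theta_\Delta$ along a section. Hence $H_1(D_\Delta,\Z)=H_1(E,\Z)$ is free, and $H_2(D_\Delta,\Z)$ is generated by $E$ and the rulings. Choose an open set $U\subset X$ with $U\cap D=D_\Delta$ that deformation retracts onto $D_\Delta$. By Lemma~\ref{lem:hodge}(b) the class of $\sO_U(D)$ in $H^2(U,\Z)$ is zero. By the exponential sequence, $\sO_U(D)$ has roots of every order.

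\medskip

\emph{Step 2. The branched cover.}
Set $d=6,4,3$ for the three equations $h$ respectively, and let $U_1\to U$ be a cyclic cover of degree $d$ branched along $D$. Over $\Theta_\Delta$ it is locally the product of $\C^2$ with the surface $r^d=h(x,y)$. Give $(r,x,y)$ the weights $(1,2,3)$, $(1,1,2)$, $(1,1,1)$ respectively. Then this surface is the cone over a smooth curve of genus one. It is resolved by the total space of a line bundle on that curve, and there the divisor of $r$ is the zero section plus one, two or three distinct fibres. The fibres of these local resolutions contain no rational curves, so the bimeromorphic maps between them are isomorphisms. They therefore glue to a resolution $U_2\to U_1$. The pull-back of $D$ to $U_2$ is $d(H_1+P)$, where $H_1\to\Theta_\Delta$ is a holomorphic fibre bundle with elliptic fibres, and $H_1$ meets $P$ transversally along the section.

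\medskip

\emph{Step 3. The contraction.}
For a ruling $R\subset P$ we have $(H_1+P)\cdot R=0$ and $H_1\cdot R=1$, so $P\cdot R=-1$. By Theorem~\ref{thm:blowdown}, contracting the rulings gives a manifold $N$. As $H_1$ meets every ruling transversally in one point, it is mapped isomorphically onto a smooth divisor $H\subset N$, and $N\setminus H$ is \'etale over $U\setminus D$. The form $\sigma$ descends from $U_2$ to $N$ by Hartogs' theorem, and $\sigma^2$ has no zeros off $H$. So $\divi(\sigma^2)=mH$ with $m\geq0$.

Let $t\colon H\to\Theta_\Delta\to\Delta$ be the composition. Condition (2) holds because $\sigma|_H$ is the pull-back of $\sigma|_{\Theta_\Delta}$. A fibre $A$ of $t$ is an elliptic fibre bundle over an elliptic curve, with a multisection cut out by $P$. So $A$ is projective and $K_A\equiv0$. Since $K_A\sim(m+1)H|_A$, we conclude as in Subsection~\ref{sub:smooth}, and we obtain a semistable neighbourhood in the abelian case.

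\subsection{The case when the conductor is reduced}\label{sub:nodal}

Assume that we are in case (a) of Proposition~\ref{prop:conductor}. We have to show that the surfaces $\nu(F)$ close up into finite configurations.

\medskip

\emph{Step 1. A logarithmic volume form.}
Near a general fibre, choose locally a coordinate $z$ on the rulings with its zero and its pole on $\Xi$. Since $\sigma$ is pulled back from the surface that parametrises the rulings, the form $\rho:=\sigma\wedge dz/z$ is well defined up to sign. It generates $K_{D^\nu}+\Xi$, and its residue along $\Xi$ is $\pm\sigma$. In particular, $\rho^{\otimes2}$ trivialises $2D_Y$ on the general fibre, so $2D_Y$ is represented by a divisor supported in fibres. By Proposition~\ref{prop:fibration}(a) and Zariski's lemma, $\nu^*\sO_X(D)\sim_\Q\varphi^*\delta$ for a $\Q$-divisor $\delta$ of positive degree on $\Gamma$.

\medskip

\emph{Step 2. Two involutions that generate a finite group.}
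Let $\widetilde\Xi$ be a resolution of $\Xi^h$, and let $\widetilde\Xi\to B\to\Gamma$ be the Stein factorisation. The curve $B$ parametrises the curves $C$, and $B\to\Gamma$ has degree at most two. Let $\iota_1$ be its covering involution, or the identity if the degree is one. The double cover $\widetilde\Xi\to\Theta$ defines a bimeromorphic involution of $\widetilde\Xi$. As all curves on $\widetilde\Xi$ lie in fibres, it induces an involution $\iota_2$ of $B$. Both $\iota_1$ and $\iota_2$ preserve
\begin{enumerate}[\normalfont (i)]
\item the pull-back of $\delta$ in $\Pic(B)\otimes\Q$, because on $\widetilde\Xi$ this class comes both from $\Gamma$ and from $\Theta$;
\item the finite set $\Sigma\subset B$ of points around which $H^1(C,\Q)$ has non-trivial monodromy; for $\iota_1$ this holds because $H^1(C,\Q)=H^1(F,\Q)$.
\end{enumerate}
The automorphism $(\iota_1\iota_2)^2$ preserves each component $B_0$ of $B$, and we claim that it has finite order. This is clear if $g(B_0)\geq2$, and follows from (i) if $g(B_0)=1$. If $B_0\cong\PP^1$, it follows from (ii) once we know that $\Sigma$ has at least three points on $B_0$. Suppose it has at most two. Then the period map is constant by Liouville's theorem. So the relatively minimal elliptic surface over $B_0$ has at most two fibres with non-zero Euler number, and each contributes at most $10$. Noether's formula gives $\chi(\sO)\leq1$, and the canonical bundle formula gives $p_g=0$. This is absurd, as $\sigma$ is non-zero on this surface. Hence $G:=\langle\iota_1,\iota_2\rangle$ is finite.

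\medskip

\emph{Step 3. Conclusion.}
Let $\Delta$ be a small disc around a general point of $B/G$. Over $\Delta$, the map $D^\nu\to\Gamma\to B/G$ takes the same value at the two preimages of any singular point of $D$. So it descends to a proper map $t\colon H\to\Delta$ with connected fibres on an open subset $H\subset D$, and $t$ is a submersion on each local branch and on the double locus. Choose an open set $N\subset X$ with $N\cap D=H$. The residues of $\rho$ on the two branches agree up to sign, so $\rho^{\otimes2}$ descends to a trivialisation of $\omega_H^{\otimes2}=\sO_H(2H)$. Apply Construction~\ref{con:cover} to it. On the cover, $\rho$ is a single-valued section of $\omega_H$. On every ruled surface, the conductor therefore splits into two sections $E^+$ and $E^-$, according to whether the residue of $\rho$ is $\sigma$ or $-\sigma$. A section of $\omega_H$ has opposite residues on the two branches, so each $E^+$ is glued to some $E^-$. Thus the fibres are cycles, and we are in the nodal case. This proves Proposition~\ref{prop:reduction}. \qed

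%----------------------------------------------------
\section{Unobstructedness}\label{sec:unobstructed}
%----------------------------------------------------

In this section $(N,\sigma,H,t)$ is a semistable neighbourhood and $F$ is a fibre of $t$. When $F$ is fixed, we translate $t$ so that $F=t^{-1}(0)$. By adjunction, $\omega_F\cong\sO_F\big((m+1)H\big)$ is trivial. The form $\theta|_F$ is closed, and it is locally the restriction of the form $\partial_t\contr\sigma$ on $N$. So it is locally the differential of a holomorphic function on $F$. It defines a class $[\theta]\in H^1(F,\C)$ whose image in $H^1(F,\sO_F)$ is zero.

\subsection{The fibres and their neighbours}

The first lemma is standard; the argument for (c) goes back to \cite{DJ74}.

\begin{lemma}\label{lem:dubois}\leavevmode
\begin{enumerate}[\normalfont (a)]
\item The maps $H^p(F,\C)\to H^p(F,\sO_F)$ are surjective.
\item A class in $H^1(H,\sO_H)$ that vanishes on every fibre is zero.
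\item Every flat deformation $\sF$ of $F$ over $\C[s]/(s^{k+1})$ has trivial dualising sheaf.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On a projective manifold, the Hodge decomposition provides a functorial section of $H^p(\C)\to H^p(\sO)$. For a cycle, chase the diagram formed by the long exact sequences of $0\to\sO_F\to\sO_{F^\nu}\to\sO_{F_\sing}\to0$ and of its analogue for constant sheaves.

(b) The map $t$ is flat, and $h^0(\sO_F)=h^2(\sO_F)=1$ for every fibre. So $h^1(\sO_F)$ is constant, and $R^1t_*\sO_H$ is locally free and commutes with base change. Its space of sections over $\Delta$ is $H^1(H,\sO_H)$.

(c) By (a), the maps $H^p(\sO_\sF/s^{i+1})\to H^p(\sO_F)$ are surjective for all $i$ and $p$. Induction on $i$ gives $h^2(\sO_\sF)=k+1$, so $h^0(\omega_\sF)=k+1$ by Serre duality. The line bundle $\omega_\sF$ is filtered by $k+1$ copies of $\omega_F\cong\sO_F$. Hence a generator of $\omega_F$ lifts to $\sF$.
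\end{proof}

Next we need Clemens' collapsing map \cite{Cle77}, which in our situation can be written down.

\begin{lemma}\label{lem:nearby}
Let $\tilde s$ and $\tilde t$ be smooth complex-valued functions near $F$. Assume that $\tilde t|_H=t$, and that $\tilde s$ is locally an equation of $H$ times a smooth function without zeros. Then there are a compact oriented real four-manifold $M$, a map $c\colon M\to F$, and smooth maps $i_\eps\colon M\to\{\tilde s=\eps,\ \tilde t=0\}$ for small $\eps>0$, with the following properties.
\begin{enumerate}[\normalfont (a)]
\item The map $c$ identifies an open subset of full measure in $M$ with $F_\reg$. The maps $i_\eps$ have uniformly bounded first derivatives. As $\eps\to0$ they converge to $c$, uniformly on $M$ and smoothly on compact subsets of $F_\reg$.
\item In the nodal case, if $\psi\in H^1(F,\C)$ satisfies $c^*(\psi\cup[\theta])=0$, then $\psi\in\C[\theta]$.
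\end{enumerate}
\end{lemma}

\begin{proof}
(a) The map $(\tilde s,\tilde t)$ is a submersion along $F_\reg$, so in the abelian case we take $M=F$. Let $E$ be a double curve of a cycle. The normal bundles of the two branches of $H$ have degree zero on $E$. So near $E$ the branches have smooth global equations $x$ and $y$, and we can arrange that $xy=\tilde s$. Together with a smooth retraction onto $E$, the functions $x,y,\tilde t$ identify a neighbourhood of $E$ with a neighbourhood of $E\times\{0\}$ in $E\times\C^3$. For $e\in E$, small $a\in\R$ and $\zeta\in S^1$, put
\[
i_\eps(e,a,\zeta):=\Big(e,\ \big(\sqrt{a^2+\eps}+a\big)\zeta,\ \big(\sqrt{a^2+\eps}-a\big)\bar\zeta,\ 0\Big).
\]
For $\eps=0$ this formula defines $M$ and $c$ over a neighbourhood of $E$: the curve $E$ is replaced by $E\times S^1$. By Ehresmann's theorem the maps $i_\eps$ extend over the rest of $F$, and they have the stated properties.

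(b) The manifold $M$ is a cyclic union of pieces $E\times S^1\times[0,1]$. So it is a bundle over the circle whose fibre $T$ is a real three-torus. As $c$ has connected fibres, $c^*$ is injective on $H^1$, and we omit it from the notation. Restricting the relation $\psi\cup[\theta]=0$ to $T$ shows that $\psi|_T$ is a multiple of $[\theta]|_T$. After subtracting a multiple of $[\theta]$, we may thus assume that $\psi$ is pulled back from the circle. Suppose that $\psi\neq0$, and let $\gamma$ be the monodromy on $H^1(T,\C)$. By the Wang sequence, $\psi\cup[\theta]=0$ means that $[\theta]|_T$ lies in the image of $\gamma-1$. Since $\gamma$ is real, the image contains $[\bar\theta]|_T$ as well. These two independent classes also lie in the kernel of $\gamma-1$, because they come from $M$. This is impossible in a space of dimension three.
\end{proof}

\subsection{Extending the fibration order by order}

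For $k\geq1$, a \emph{system of order $k$} consists of open sets $U_\alpha\subset N$ that cover $H$, equations $s_\alpha$ of $H$ on $U_\alpha$, and holomorphic extensions $t_\alpha$ of $t$ to $U_\alpha$, such that
\[
s_\alpha/s_\beta=1+s_\alpha^k\,u_{\alpha\beta},\qquad t_\alpha-t_\beta=s_\alpha^k\,w_{\alpha\beta}
\]
with holomorphic functions $u_{\alpha\beta}$ and $w_{\alpha\beta}$. We refine the covering whenever convenient. A system of order one exists because $\sO_H(H)$ is trivial. The restrictions of $u_{\alpha\beta}$ and $w_{\alpha\beta}$ to $H$ are cocycles, and we denote their classes by $u,w\in H^1(H,\sO_H)$.

\begin{proposition}\label{prop:w}
For every system of order $k$ we have $w=0$.
\end{proposition}

\begin{proof}
Let $j\leq k$ be the largest integer such that
\[
\sigma\wedge ds_\alpha\wedge dt_\alpha=s_\alpha^j\,\eta_\alpha
\]
with holomorphic four-forms $\eta_\alpha$, for all $\alpha$. Fix a fibre $F$. By Lemma~\ref{lem:dubois}(b) it suffices to show that $w|_F=0$. By Lemma~\ref{lem:dubois}(a), after adding multiples of $s_\alpha^k$ to the $t_\alpha$, we may assume that the functions $w_{\alpha\beta}|_F$ are locally constant. This changes $\sigma\wedge ds_\alpha\wedge dt_\alpha$ by a multiple of $s_\alpha^k$. So it does not affect $j$, and if $j<k$ it does not affect $\eta_\alpha$ along $H$.

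\medskip

\emph{Step 1. The form $\sigma$ on an approximate fibre.}
Choose a partition of unity $(\chi_\alpha)$ near $F$, and set
\[
\tilde s:=\sum\chi_\beta s_\beta,\qquad \tilde t:=\sum\chi_\beta t_\beta,\qquad v_\alpha:=\sum_\beta\chi_\beta w_{\alpha\beta}.
\]
On $F$ we have $v_\alpha-v_\beta=w_{\alpha\beta}$. So the forms $dv_\alpha|_F$ glue to a closed one-form $\psi$, whose class maps to $\pm w|_F$ in $H^1(F,\sO_F)$. Let $i_\eps$ be as in Lemma~\ref{lem:nearby}. All estimates below are uniform on compact subsets of the $U_\alpha$. We have $\tilde t=t_\alpha-s_\alpha^kv_\alpha$, and $\tilde s-s_\alpha$ is $s_\alpha^{k+1}$ times a smooth function. Hence, after pull-back by $i_\eps$,
\begin{equation}\label{eq:estimates}
\begin{aligned}
s_\alpha&=\eps+O(\eps^{k+1}), & ds_\alpha&=O(\eps^{k+1}),\\
t_\alpha&=O(\eps^k), & dt_\alpha&=\eps^k\,dv_\alpha+O(\eps^{k+1}).
\end{aligned}
\end{equation}

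Choose coordinates $(x,y,z,t_\alpha)$ on $U_\alpha$ with $s_\alpha=x$ or $s_\alpha=xy$. Accordingly, put $\xi:=\partial_x$ or $\xi:=(\bar y\,\partial_x+\bar x\,\partial_y)/(|x|^2+|y|^2)$. Then $ds_\alpha(\xi)=1$ and $\xi=O(|s_\alpha|^{-1/2})$. Write $\sigma=dt_\alpha\wedge\theta_\alpha+\sigma'$ with $\theta_\alpha:=\partial_t\contr\sigma$, so that $\theta_\alpha|_F=\theta$. The form $\sigma'$ does not involve $dt_\alpha$, hence $ds_\alpha\wedge\sigma'=-s_\alpha^j\,\partial_t\contr\eta_\alpha$. Contracting this identity with $\xi$ gives
\[
\sigma=dt_\alpha\wedge\theta_\alpha+ds_\alpha\wedge(\xi\contr\sigma')+s_\alpha^j\,\Omega_\alpha,
\qquad \Omega_\alpha:=\partial_t\contr(\xi\contr\eta_\alpha).
\]
With \eqref{eq:estimates} we obtain
\begin{equation}\label{eq:key}
i_\eps^*\sigma=i_\eps^*\big(\eps^k\,dv_\alpha\wedge\theta_\alpha+s_\alpha^j\,\Omega_\alpha\big)+O(\eps^{k+1/2}).
\end{equation}
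The left-hand side is exact, because $i_\eps$ is homotopic to $c$ and $\sigma$ vanishes on $F$.

\medskip

\emph{Step 2. Periods on the smooth locus.}
The restriction of $\Omega_\alpha$ to $F_\reg$ is the Poincar\'e residue of $\eta_\alpha/(s_\alpha t_\alpha)$. It is a local section of $\omega_F$, which is zero if and only if $\eta_\alpha$ vanishes at all points of $F\cap U_\alpha$. Divide \eqref{eq:key} by $\eps^j$ and let $\eps\to0$. We see that these local sections glue to some $\Omega\in H^0(F,\omega_F)$, and that the form
\[
\Omega\quad(\text{if }j<k),\qquad\qquad \Omega+\psi\wedge\theta\quad(\text{if }j=k)
\]
has zero periods on $F_\reg$.

In the abelian case with $j<k$, this gives $\Omega=0$. In the nodal case we get $\Omega=0$ for any $j$. Indeed, the tube in $F_i$ around a loop in $E_i^+$ bounds in $F_i$, so $\psi\wedge\theta$ has integral zero on it. Thus the residue of $\Omega$ along $E_i^+$ has zero periods, and so it vanishes. As $\omega_F$ is trivial, $\Omega$ vanishes identically.

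If $j<k$, we conclude that the $\eta_\alpha$ vanish along every fibre, so they are divisible by $s_\alpha$. This contradicts the choice of $j$. Hence $j=k$. In the abelian case, $[\psi]\cup[\theta]=-[\Omega]$ then has type $(2,0)$. Since $[\theta]\neq0$, the $(0,1)$-part of $[\psi]$ is zero, that is, $w|_F=0$.

\medskip

\emph{Step 3. Periods across the double curves.}
In the nodal case we have $j=k$ and $\Omega=0$. So the coefficient of $\eta_\alpha$ lies in the ideal $(s_\alpha,t_\alpha)$ of $F$. By \eqref{eq:estimates} it is $O(\eps)$ on the image of $i_\eps$, and therefore $i_\eps^*\Omega_\alpha=O(\eps^{1/2})$. Now \eqref{eq:key} reads
\[
\eps^{-k}\,i_\eps^*\sigma=i_\eps^*(dv_\alpha\wedge\theta_\alpha)+O(\eps^{1/2}).
\]
These exact forms are uniformly bounded on all of $M$, and they converge almost everywhere to $c^*(\psi\wedge\theta)$. By dominated convergence and Poincar\'e duality, $c^*([\psi]\cup[\theta])=0$. Lemma~\ref{lem:nearby}(b) gives $[\psi]\in\C[\theta]$, and so $w|_F=0$.
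\end{proof}

\begin{proposition}\label{prop:u}
Every system of order $k$ becomes a system of order $k+1$ after adding multiples of $s_\alpha^{k+1}$ to the $s_\alpha$ and multiples of $s_\alpha^k$ to the $t_\alpha$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:w} we can arrange that the $t_\alpha$ glue to a function $t$ on the divisor $(k+1)H$. The $s_\alpha$ already glue to a function $s$ on it. It remains to show that $u=0$, and by Lemma~\ref{lem:dubois}(b) we may check this on a fibre $F$. The subspace $\sF:=\{t=0\}\subset(k+1)H$ is a flat deformation of $F$ over $\C[s]/(s^{k+1})$. By adjunction $\omega_\sF\cong\sO_\sF\big((m+k+1)H\big)$, and this line bundle has the transition functions
\[
(s_\alpha/s_\beta)^{m+k+1}=1+(m+k+1)\,s^k u_{\alpha\beta}.
\]
It is trivial by Lemma~\ref{lem:dubois}(c). Consider the exact sequence
\[
0\longrightarrow\sO_F\xrightarrow{\ a\,\mapsto\,1+s^ka\ }\sO_\sF^*\longrightarrow(\sO_\sF/s^k)^*\longrightarrow1 .
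\]
The global sections of $\sO_\sF/s^k$ are polynomials in $s$, so they lift to $\sF$. Thus $H^1(F,\sO_F)\to\Pic(\sF)$ is injective, and $(m+k+1)\,u|_F=0$. Since $m\geq0$, we get $u|_F=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $J\subset\sO_N$ be the ideal of $F$. By Proposition~\ref{prop:u}, we have compatible global sections $s,t$ of $\sO_N/J^k$ for all $k$. They generate $J/J^k$, and they make the subspace $V(J^k)\subset N$ a flat family over $\C[s,t]/(s,t)^k$. In particular, the normal bundle of $F$ is trivial. So the Douady space of $N$ has a two-dimensional tangent space at $[F]$, and for $k\geq2$ the classifying maps of these families are isomorphisms on tangent spaces. Its local ring therefore surjects onto $\C[s,t]/(s,t)^k$ for all $k$, which means that it is smooth of dimension two at $[F]$.

The map from the universal family to $N$ identifies the infinitesimal neighbourhoods of the central fibre with the spaces $V(J^k)$. So it is an open embedding near this compact fibre, and we obtain $f$. The fibres of $t$ near $F$ are members of the universal family. Finally, the class of $\sigma$ vanishes on $F$, hence on a neighbourhood of $F$. So $\sigma\wedge\bar\sigma$ has integral zero on the nearby fibres of $f$, and $\sigma$ vanishes on them.
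\end{proof}

%----------------------------------------------------
\section{Proof of the main result}\label{sec:proof}
%----------------------------------------------------

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:local} to the semistable neighbourhood from Proposition~\ref{prop:reduction}. Near $F$ the divisor $H$ is a union of fibres of $f$, and the other fibres are compact surfaces in $N\setminus H$. Their images are Lagrangian surfaces that cover a non-empty open subset of $X$. The cycle space of $X$ has countably many irreducible components, they are compact \cite{Fuj78}, and the integral of $\sigma\wedge\bar\sigma$ is constant on each of them. So one of them is a covering family of Lagrangian surfaces whose general member is irreducible.

Let $X\dashrightarrow Q$ be the quotient from Theorem~\ref{thm:campana}(a), and let $Z$ be a very general fibre. Lagrangian surfaces are Moishezon by Lemma~\ref{lem:hodge}(c), so $Z$ is connected by chains of curves. By Theorem~\ref{thm:campana}(b) it is projective. As $L$ has degree zero on all curves, $\ell|_Z=0$. By \eqref{eq:fujiki}, $Z$ is then neither $X$ nor a divisor. So $Q$ is a surface, which we may take to be smooth and K\"ahler. A holomorphic two-form on $Q$ pulls back to a degenerate two-form on $X$, and hence it is zero. Thus $Q$ is projective.

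A very ample linear system on $Q$ pulls back to a subsystem of some $|L^{\otimes b}|$ with $b>0$, so $\kappa(X,L)\geq2$. By \eqref{eq:fujiki} the numerical dimension of $L$ is two. Hence $L$ is semiample by Theorem~\ref{thm:kawamata}, and it defines a fibration onto a normal surface. By \eqref{eq:fujiki} again, no fibre contains a divisor, and the fibres, whose classes are proportional to $\ell^2$, are Lagrangian.
\end{proof}

\end{document}
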